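# Quenched Spin Tunneling in Magnetic Molecules: An Exact Eigenvalue Condition, and the Diabolo at Arbitrary Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diabolical points of the biaxial spin model for Fe₈ are known exactly, but the formula for the energy surface joining them has remained a formal phase integral result. An exact counterpart is derived here. For every spin and every magnetic field, the characteristic polynomial is a trigonometric expression whose coefficients are two currents and a Wronskian of a real Heun equation. The three interference parameters in it are exactly linear in the field. The identity is then used to prove a large-spin formula for the splitting of any resonant pair of levels below the barrier. The field may have any direction, and the wells may be strongly asymmetric. The relative error tends to zero uniformly, even arbitrarily close to the diabolical points and where the oscillations end.

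## I. INTRODUCTION

### A. Where the problem stands

The standard model for the molecule Fe₈ is a spin $J$ with anisotropy constants $k_1>k_2>0$. In units of $k_1$,

$$
\mathcal H=-\lambda J_z^2+(1-\lambda)J_x^2-\mathbf h\cdot\mathbf J,\qquad \lambda=k_2/k_1,\quad \mathbf h=g\mu_B\mathbf H/k_1 . \tag{1.1}
$$

We put $N=2J+1$ and

$$
p=\frac{h_x}{\sqrt{1-\lambda}},\qquad q=\frac{h_z}{\sqrt\lambda},\qquad r=\frac{h_y}{\sqrt{\lambda(1-\lambda)}} .
$$

The spectrum is even in each field component, so we take $p,q,r\ge0$.

Garg predicted that the tunnel splitting oscillates with $h_x$ [1]. Wernsdorfer and Sessoli observed this, and found further oscillations at $h_z\neq0$ [2]. Garg then treated the asymmetric wells by the discrete phase integral method [3]; see also Villain and Fort [4]. For level $\ell'$ of the shallow well and level $\ell''$ of the deep well, at $h_y=0$, he obtained a two-level energy surface, the diabolo, with tunneling amplitude

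$$
\frac2\pi\,(g_{\ell'}g_{\ell''}\,\omega_-\omega_+)^{1/2}e^{-\Gamma_G}\cos\Lambda_c . \tag{1.2}
$$

Here $\omega_\pm$ are the well frequencies, $g_\ell$ is Furry's factor [5], and $\Gamma_G,\Lambda_c$ are action integrals. The derivation assumes low-lying levels. Evaluating $\Lambda_c$ for small bias, he found degeneracies at

$$
r=0,\qquad q=\ell''-\ell',\qquad p=2J-\ell'-\ell''-1-2n,\quad n=0,1,\dots \tag{1.3}
$$

Keçecioğlu and Garg proved that this lattice is exact [6], and Bruno found sum rules for it [7]. Recently Ghassemi Tabrizi identified the hidden symmetry at its points, and proved that all the degeneracies are linear cones of one orientation [8].

Those results concern the lattice points and their immediate neighborhoods. The splitting at a general field has been calculated semiclassically, with separate treatments of the oscillatory and monotonic regimes [3,9]. A proof meets a particular obstacle. The amplitude is a sum of two terms that can cancel, so an estimate of each term gives no control of the relative error near a zero. We remove this obstacle by making the interference exact before any approximation is made.

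### B. Results and plan of the paper

Let $e_1=-\lambda$, $e_2=0$, $e_3=1-\lambda$, and

$$
P(t)=t(t-e_1)(t-e_3),\qquad 
U(t)=\frac14\Big[N^2t+\frac{h_z^2}{t-e_1}+\frac{h_y^2}{t}+\frac{h_x^2}{t-e_3}\Big].
$$

For real $E$ consider the Heun equation

$$
\mathcal Lf\equiv-(Pf')'+\Big[U(t)-t+\frac{1-2\lambda}4\Big]f=Ef . \tag{1.4}
$$

Let $\phi$ be the solution with $\phi\sim t^{-1-N/2}$ as $t\to+\infty$, continued through the upper half plane. Its current $P\,\mathrm{Im}(\bar\phi\phi')$ is constant on each real interval between singular points. Call it $A$ on $(e_1,0)$ and $-B$ on $(0,e_3)$.

**Exact identity.** *For every $J$, every $0<\lambda<1$, every field and every real $E$,*

$$
\frac{2\pi AB}{(N!)^2}\det(E-\mathcal H)=A\cos\pi p+(-1)^NB\cos\pi q-\sqrt{A^2+B^2+2AB\cosh\pi r}\;\cos\Phi , \tag{1.5}
$$

*where $\Phi$ is the phase of the Wronskian $Z$ defined in Eq. (2.8).*

To state the second result, introduce the monic quartic $R(t)=4N^{-2}P(t)[U(t)-E]$. Fix $c>0$. We say that $E$ is *below the barrier* if the roots of $R$ are real and satisfy

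$$
e_1\le t_1\le t_2,\qquad t_2+c\le t_3\le0\le t_4\le e_3 . \tag{1.6}
$$

The name has a classical meaning. On the sphere of radius $N/2$, the stationary points of the energy are labelled by Lagrange multipliers $t$ with $U'(t)=0$, and have energy $U(t)$. For a generic field, a local minimum of $U$ on $(e_1,0)$ is the bottom of the shallow well, and the following maximum is the saddle. Condition (1.6) puts $E$ between the two, with a margin at the saddle. Define

$$
x'=\frac N{2\pi}\int_{t_1}^{t_2}\frac{\sqrt{-R}}{P}\,dt,\qquad x''=x'+q,\qquad 
\Gamma_G=\frac N2\int_{t_2}^{t_3}\frac{\sqrt R}{P}\,dt, \tag{1.7}
$$

$$
\omega=\frac{dE}{dx'}=\pi N\Big[\int_{t_1}^{t_2}\frac{dt}{\sqrt{-R}}\Big]^{-1},\qquad 
G(z)=\frac{\sqrt{2\pi}\,z^ze^{-z}}{\Gamma(z+\frac12)},\qquad g_\ell=G(\ell+\tfrac12). \tag{1.8}
$$

The power $z^z$ takes its principal value.

**Uniform diabolo.** *Fix $\lambda$ and $c$. Let $\ell''\ge\ell'\ge0$ be integers such that $\delta=q-(\ell''-\ell')$ obeys $|\delta|\le\frac13$. Suppose that $x'+x''=\ell'+\ell''+1$ at an energy $E_c$ below the barrier. For large $J$ there are exactly two eigenvalues $E_\pm$, counted with multiplicity, within $\omega/5$ of $E_c$, and*

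$$
E_+-E_-=[1+o(1)]\sqrt{\omega^2\delta^2+\Delta^2}, \tag{1.9}
$$

$$
\Delta=\frac\omega\pi\,(g_{\ell'}g_{\ell''})^{1/2}\,e^{-\Gamma_G}\,\Big|G\Big(-\kappa+\frac{ir}2\Big)\Big|,\qquad 
\kappa=J-\frac{\ell'+\ell''+p}2 . \tag{1.10}
$$

*Here $\omega$ and $\Gamma_G$ are evaluated at $E_c$. The $o(1)$ tends to zero as $J\to\infty$, uniformly in $\ell'$, $\ell''$ and all three field components.*

The level numbers and the fields may thus be of order one, of order $J$, or anything between. The zeros of (1.9) are precisely the points (1.3), and no neighborhood of them is excluded.

Several ingredients are borrowed. The relation between quadratic spin Hamiltonians and Heun's equation is well known [10]. So is the description of a logarithm-free singular point by a Jacobi determinant, which Eremenko, Gabrielov and Tarasov used in studying spherical quadrilaterals [11]. The trace algebra of Sec. II is a real form of the Fricke relation [12]. Conditions shaped like (1.5) occur as approximations in semiclassical quantization near a separatrix [13]. What is new, to our knowledge, is the exact identity for the spin problem and the uniform result (1.9)–(1.10).

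Section II proves (1.5) and shows what it says about the lattice. Section III proves (1.9).

## II. EXACT FORMULA FOR THE DIABOLO IN TERMS OF CURRENTS

### A. The spin Hamiltonian inside the differential equation

After a rotation about $\hat{\mathbf y}$, the Hamiltonian is tridiagonal [6]. Its diagonal elements are $w_m$, and $|\mathcal H_{m,m+1}|^2=a_mb_m$, where $-J\le m\le J$, $\mu=(p+q)/2$, and

$$
\begin{aligned}
w_m&=(1-2\lambda)m^2+[(1-\lambda)p-\lambda q]\,m,\\
a_m&=(J-m)(J+m+1),\\
b_m&=\lambda(1-\lambda)\big[(m+\mu+\tfrac12)^2+\tfrac14r^2\big].
\end{aligned}
$$

Put $f_0=(t-e_1)^{q/2}(t-e_3)^{p/2}$ and $\mu_1=\frac12[(1-\lambda)q-\lambda p]$. Then $Pf_0'/f_0=t(\mu t-\mu_1)$, and

$$
\frac{(Pf_0')'}{f_0}=\mu(\mu+2)t-\mu_1+\frac{p^2-q^2}4+\frac{h_z^2}{4(t-e_1)}+\frac{h_x^2}{4(t-e_3)} .
$$

The poles cancel those of $U$ at $e_1$ and $e_3$. For the functions $F_m=f_0\,t^{-m-\mu-1/2}$, collecting powers of $t$ gives

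$$
\mathcal LF_m=a_{m-1}F_{m-1}+w_mF_m+b_mF_{m+1}. \tag{2.1}
$$

The point $t=\infty$ is a regular singular point, with solutions of order $t^{-1\pm N/2}$. Since $F_m\sim t^{-m-1/2}$, Frobenius theory gives a solution, real for $t>e_3$, of the form

$$
\psi_\infty=\sum_{m\ge-J}c_mF_m+K\phi\ln t,\qquad c_{-J}=1 .
$$

For $m<J$ the coefficients obey $a_mc_{m+1}=(E-w_m)c_m-b_{m-1}c_{m-1}$. Hence $c_m\prod_{k=-J}^{m-1}a_k$ is the leading principal minor of $E-\mathcal H$ of size $J+m$.

Because $a_J=0$, the coefficient of $F_J$ in $(\mathcal L-E)\sum c_mF_m$ is $-\det(E-\mathcal H)/[(2J)!]^2$. It must be cancelled by

$$
K(\mathcal L-E)(\phi\ln t)=-K\big[2P\phi'/t+(P/t)'\phi\big]\sim KN\,t^{-N/2}.
$$

Therefore

$$
K=\frac{N}{(N!)^2}\det(E-\mathcal H). \tag{2.2}
$$

### B. Reflections in the real axis

Let $I_0,\dots,I_3$ be the intervals into which $e_1,e_2,e_3$ cut the real line, from left to right. Write $[f,g]=P(fg'-f'g)$ for the constant Wronskian of two solutions in the upper half plane.

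Let $\sigma_jf$ be the solution that equals $\bar f$ on $I_j$. The map $\sigma_j$ is an antilinear involution, and it conjugates Wronskians. A product $\sigma_j\sigma_k$ is the monodromy along a loop that crosses the axis in $I_j$ and $I_k$. The exponents of (1.4) at $e_1,e_2,e_3$ are $\pm q/2$, $\pm ir/2$ and $\pm p/2$. Whether or not logarithms occur, we thus have

$$
\tfrac12\mathrm{tr}\,\sigma_0\sigma_1=\cos\pi q,\qquad 
\tfrac12\mathrm{tr}\,\sigma_1\sigma_2=\cosh\pi r,\qquad 
\tfrac12\mathrm{tr}\,\sigma_2\sigma_3=\cos\pi p . \tag{2.3}
$$

Let $\psi$ be any solution that is real on $I_3$ and has $W=[\phi,\psi]\ne0$. In the basis $(\phi,\psi)$, the matrix of $\sigma_j$ has determinant 1, and its complex conjugate is its inverse. It follows that

$$
\sigma_j\phi=\alpha_j\phi+i\gamma_j\psi,\qquad \sigma_j\psi=i\beta_j\phi+\bar\alpha_j\psi,\qquad |\alpha_j|^2+\beta_j\gamma_j=1, \tag{2.4}
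$$

with $\beta_j,\gamma_j$ real, and that

$$
\mathrm{tr}\,\sigma_j\sigma_k=2\,\mathrm{Re}(\alpha_j\bar\alpha_k)+\beta_j\gamma_k+\beta_k\gamma_j . \tag{2.5}
$$

The current of $f$ on $I_j$ is $[\sigma_jf,f]/2i$. If $\tilde A$ denotes the current of $\psi$ on $I_1$, then

$$
A=-\tfrac12W\gamma_1,\qquad B=\tfrac12W\gamma_2,\qquad \tilde A=\tfrac12W\beta_1,\qquad 
|\alpha_1|^2=1+\frac{4A\tilde A}{W^2}. \tag{2.6}
$$

### C. The eigenvalue condition

Since $\sigma_3$ fixes $\phi$ and $\psi$, Eq. (2.3) gives $\mathrm{Re}\,\alpha_2=\cos\pi p$. Likewise $X(E)\equiv\mathrm{Re}\,\alpha_1$ is half the trace of the monodromy around $e_2$ and $e_3$ together. It is independent of $\psi$ and entire in $E$.

Now choose $\psi=\psi_\infty$, for which $W=N$. On $I_0$ we have $\arg t=\pi$, so

$$
\sigma_0\phi=(-1)^N\phi,\qquad \sigma_0\psi_\infty=(-1)^N(\psi_\infty-2\pi iK\phi).
$$

The first relation in (2.3) becomes $(-1)^N(X+2\pi KA/N)=\cos\pi q$. With (2.2),

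$$
\frac{2\pi A}{(N!)^2}\det(E-\mathcal H)=(-1)^N\cos\pi q-X(E). \tag{2.7}
$$

Finally define

$$
Z=\frac1{2i}[\sigma_1\phi,\sigma_2\phi]=B\alpha_1+A\alpha_2 . \tag{2.8}
$$

Its real part is $BX+A\cos\pi p$. Using (2.4), (2.5) and $B\gamma_1=-A\gamma_2$, we find

$$
|Z|^2=A^2+B^2+AB\,\mathrm{tr}\,\sigma_1\sigma_2=A^2+B^2+2AB\cosh\pi r . \tag{2.9}
$$

Multiplying (2.7) by $B$ and substituting $BX=|Z|\cos\Phi-A\cos\pi p$ proves (1.5).

### D. Why does the semiclassical lattice have no corrections?

Suppose $A,B>0$. Section III shows that this holds for large $J$ near every degeneracy below the barrier. The eigenvalue condition is then $\cos\Phi=M/|Z|$, with $M=A\cos\pi p+(-1)^NB\cos\pi q$. Its two branches $\Phi=\pm\arccos(M/|Z|)$, modulo $2\pi$, meet when

$$
|Z|^2-M^2=A^2\sin^2\pi p+B^2\sin^2\pi q+2AB\big[\cosh\pi r-(-1)^N\cos\pi p\cos\pi q\big] \tag{2.10}
$$

vanishes. All three terms are nonnegative. They vanish together exactly when $r=0$ and $p,q$ are integers with $p+q\equiv N$ modulo 2. Every correction in $1/J$ is contained in $A$, $B$ and $\Phi$, and none of these enters that condition.

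## III. APPLICATION TO THE SPLITTING AT LARGE SPIN

Throughout this section $\lambda$ and $c$ are fixed and (1.6) holds. Then $\omega$ and $\Gamma_G$ are both bounded below by a positive multiple of $N$, and $\omega=O(N)$.

To prove that an error tends to zero uniformly, it suffices to show that every sequence of parameters with $N\to\infty$ has a subsequence along which it does. We therefore pass to subsequences freely. In particular we assume that the roots $t_j$ converge.

### A. The phase integral and its level curves

In the upper half plane define $\zeta=u+iv$ by

$$
\zeta'=\frac{\sqrt R}{2P},\qquad \zeta-\tfrac12\ln t\to0\quad(t\to\infty).
$$

The substitution $f=R^{-1/4}Y$ turns (1.4) into $Y_{\zeta\zeta}=(N^2+\Omega)Y$, where

$$
\Omega\,d\zeta=\frac2{\sqrt R}\Big[\frac{1-2\lambda}4-t-R^{1/4}\big(P(R^{-1/4})'\big)'\Big]dt . \tag{3.1}
$$

The coefficient of $dt$ is $O(t^{-2})$ at infinity, and is singular only at roots of $R$.

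We use the Liouville–Green theorem [14]. If $u$ is monotonic along a path from $\infty$ to $t$, and $\mathcal V=N^{-1}\int|\Omega\,d\zeta|\le1$ on that path, then

$$
\phi=R^{-1/4}e^{-N\zeta}[1+O(\mathcal V)]. \tag{3.2}
$$

The same relative error applies to $Y_\zeta$. The analogous statement, with $e^{N\zeta}$, holds for the solution recessive at an endpoint where $u=-\infty$.

The boundary values of $\zeta$ follow from the signs of $R$ and $P$ and the residues of $\zeta'$. As $t$ increases, they behave as follows.

| Interval | $u$ | $v$ |
|---|---|---|
| $(-\infty,e_1)$ | falls from $+\infty$ | $\pi/2$ |
| $(e_1,t_1)$ | rises to $u_2$ | $\pi(N-q)/2N$ |
| $(t_1,t_2)$ | $u_2$ | falls to $v_3$ |
| $(t_2,t_3)$ | falls to $u_3$ | $v_3$ |
| $(t_3,0)$ | $u_3$ | rises |
| $(0,t_4)$ | $u_4$ | falls to $v_4$ |
| $(t_4,e_3)$ | falls | $v_4=\pi p/2N$ |
| $(e_3,\infty)$ | rises to $+\infty$ | $0$ |

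With $\kappa_E=\frac12(N-p-x'-x'')$, the constants satisfy

$$
N(u_2-u_3)=\Gamma_G,\quad N(u_3-u_4)=\frac{\pi r}2,\quad 2Nv_3=\pi(N-x'-x''),\quad N(v_3-v_4)=\pi\kappa_E . \tag{3.3}
$$

Since $\zeta'\neq0$ in the open half plane, every level curve of $u$ or $v$ runs out to the boundary. A curve of constant $v$ cannot approach a point of $I_0$ or $I_3$, because the level curve through such a point is the axis itself. The table now gives two rules for curves of constant $v$.

**(a)** Start where $u>u_2$, or where $u>u_4$ and $v<v_3$. In the direction of increasing $u$, the curve goes to $\infty$.

**(b)** Start where $v<\min(v_3,v_4)$. In the direction of decreasing $u$, the curve goes to $e_3$.

In each case no other boundary point has compatible values of $u$ and $v$.

We choose paths using the limiting roots. On a path that avoids those roots, the ratio of $\zeta'$ to its limit tends to 1 uniformly. Thus $u$ remains monotonic for large $N$, and $\mathcal V=O(1/N)$.

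### B. Going around the loop

Follow the curve of constant $u$ from the midpoint of $(t_2,t_3)$ into the half plane. On it $u>u_3$, and $v$ decreases from $v_3$. By the table it ends at a point $t_5\in I_3$. This also shows that $v_3>0$, uniformly by compactness.

The curve and its mirror image form a loop around $t_3,e_2,t_4,e_3$. Both exponentials $e^{\pm N\zeta}$ have constant modulus on it. By Gronwall's inequality, the monodromy in the Liouville–Green basis is diagonal up to $O(1/N)$. The factor $R^{-1/4}$ changes sign around the loop. Since $\sigma_1\phi$ is the clockwise continuation of $\phi$, at $t_5$ we have

$$
\sigma_1\phi=-e^{2iNv_3}\phi\,[1+O(1/N)], \tag{3.4}
$$

and the same relation holds for the derivatives.

From now on let $\psi$ be the solution that behaves as a positive multiple of $(t-e_3)^{p/2}$ at $e_3$. Then $\alpha_2=e^{i\pi p}$.

On $I_3$ we have $R/P\ge(1-\lambda)t$, so $(Pf')'/f>0$ there for large $N$. Hence $\psi$ and $\psi'$ are positive at $t_5$, while $\phi>0>\phi'$. The two terms in $[\phi,\psi]$ therefore have the same sign, and (3.4) gives

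$$
\alpha_1=\frac{[\sigma_1\phi,\psi]}{[\phi,\psi]}=(-1)^{N+1}e^{-i\pi(x'+x'')}+O(1/N). \tag{3.5}
$$

The loop integral continues $x'+x''$ analytically to complex $E$. A complex shift of $E$ by $O(N)$ changes $N\zeta$ on the loop by only $O(1)$. So the Gronwall estimate also holds for such energies:

$$
X(E)=(-1)^{N+1}\cos\pi(x'+x'')+O(1/N). \tag{3.6}
$$

### C. The currents when the turning points are separated

We shall prove that

$$
A=\tfrac N2e^{-2Nu_2}\,G(x')G(x'')\,[1+o(1)], \tag{3.7}
$$

$$
B=\tfrac N2e^{-2Nu_4}\,|G(\kappa_E+\tfrac{ir}2)|^2\,[1+o(1)]\qquad\text{if }\liminf\kappa_E\ge0, \tag{3.8}
$$

$$
\tilde A=\tfrac N2e^{2Nu_3}\,|G(-\kappa_E+\tfrac{ir}2)|^2\,[1+o(1)]\qquad\text{if }\limsup\kappa_E\le0 . \tag{3.9}
$$

In the last case $v_4\ge v_3-o(1)$, so $p$ is of order $N$ and $t_4$ stays away from $e_3$. There we normalize $\psi\sim R^{-1/4}e^{N\zeta}$ at $e_3$. Evaluating the Wronskian on $I_3$ gives $W=N[1+O(1/N)]$.

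Suppose (3.2) holds at a real point where $R<0$. The real term $R'/4R$ in $\phi'/\phi$ carries no current, so the current has magnitude $\frac N2e^{-2Nu}[1+O(\mathcal V)]$. It is positive on $(t_1,t_2)$ and negative on $(0,t_4)$. In the same way $\psi$ has current $\frac N2e^{2Nu_3}[1+O(\mathcal V)]$ on $(t_3,0)$. By Stirling's formula, $G(z)\to1$ as $|z|\to\infty$ with $\mathrm{Re}\,z\ge-\frac14$.

If $t_1<t_2$ in the limit, rule (a) joins the midpoint of $(t_1,t_2)$ to $\infty$. Since $x',x''\to\infty$, Eq. (3.7) follows.

Next let $t_3<t_4$ in the limit. The table shows that $t_4=0$ implies $v_3<v_4$, and that $t_3=0$ implies $v_3>v_4$. If neither root vanishes, $r$ is of order $N$. In all cases $|\kappa_E+ir/2|\to\infty$, so it remains only to supply the paths.

For (3.8) we have $v_3\ge v_4$ in the limit, and hence $t_4>0$. Start on $(0,t_4)$ close to $t_4$. If $v_3>v_4$, rule (a) applies at once. If $v_3=v_4$, then $t_4<e_3$ is a simple turning point. Its half neighborhood maps onto three quadrants of the $\zeta$ plane, omitting $u<u_4$, $v>v_4$. A short segment with $u$ increasing reaches $v<v_3$, and rule (a) applies from there.

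For (3.9) we have $v_3\le v_4$, and hence $t_3<0$. Start on $(t_3,0)$ close to $t_3$, where the omitted quadrant is $u>u_3$, $v>v_3$. A short segment with $u$ decreasing reaches $v<v_3$, and rule (b) applies.

### D. The currents when turning points merge

Let the merging pair be $t_a\le t_b$, with $\rho=t_b-t_a\to0$. Let $e$ be the associated pole, namely $e_1$ for $A$ and $0$ for $B$. Near the pair,

$$
\zeta'=-\xi(t)\frac{\sqrt{(t-t_a)(t-t_b)}}{t-e}, \tag{3.10}
$$

where $\xi$ is analytic and positive on the real axis, with uniform bounds. The reflection $t\to-\bar t$, $\zeta\to-\bar\zeta$ preserves this form and reverses the sign of $\kappa_E$. It reduces the local problem for $\tilde A$ to that for $B$.

Let $t_*$ be the midpoint of $(t_1,t_2)$ for $A$, and of $(0,t_4)$ for $B$. Put $L=t_*-e$ and $\nu=N\rho^2/(L+\rho)$, with $\nu=0$ if $\rho=0$. For $A$, Eq. (1.7) shows that $x'$ is comparable to $\nu$. For $B$, integration over a half circle above the pair, together with the residue at $0$, gives

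$$
\kappa_E=\tfrac12N\xi(0)(t_3+t_4)+O(N\rho^2),\qquad r=2N\xi(0)\sqrt{-t_3t_4}. \tag{3.11}
$$

Thus $|\kappa_E+ir/2|$ is comparable to $N\rho$, and so to $\nu$.

*The path.* We leave the axis along the ray $t=t_*+\tau e^{2\pi i/3}$, $0\le\tau\le\tau_0$, with $\tau_0$ small and fixed. Let $\theta_a,\theta_b,\theta_e$ be the arguments of $t-t_a$, $t-t_b$, $t-e$. Then $u$ increases along the ray provided

$$
\Theta=\tfrac{2\pi}3+\tfrac12(\theta_a+\theta_b)-\theta_e
$$

stays in a compact subset of $(\pi/2,3\pi/2)$.

For $A$ we have $\theta_e\le\theta_a\le\theta_b$ and $\theta_a+\theta_b\le4\pi/3$. Hence $2\pi/3\le\Theta\le4\pi/3$.

For $B$ we have $\theta_a\le\theta_e<2\pi/3\le\theta_b$, so $\Theta\le7\pi/6$. Suppose first that $t_a+t_b\ge0$. Where $\mathrm{Re}\,t>0$ we have $\theta_e<\pi/2$, and elsewhere $\theta_a+\theta_b\ge\pi$. Either inequality gives $\Theta>\pi/2$. Since $\Theta\to2\pi/3$ as $\tau/\rho\to\infty$, the margin is uniform. It therefore survives when $t_a+t_b\ge-o(\rho)$, which (3.11) guarantees if $\nu\to\infty$. If $\nu$ is bounded, we shall use only the part of the ray where $\tau/\rho$ is large.

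From the end of the ray we continue by rule (a), or by rule (b) for $\tilde A$. On the ray, the coefficient in (3.1) is $O[(L+\rho+\tau)/(\rho+\tau)^3]$. At the point $\tau$ this gives

$$
\mathcal V=O\Big(\frac1N+\frac{L+\rho+\tau}{N(\rho+\tau)^2}\Big). \tag{3.12}
$$

After passing to a subsequence, there are three cases.

*(i) $\nu\to\infty$.* Then $\mathcal V\to0$ even at $\tau=0$, and the $G$ factors tend to 1. The calculation of Sec. III C applies unchanged.

*(ii) $\nu$ and $NL$ bounded.* Put $z=2N\xi(e)(t-e)$. Locally uniformly for $z\ne0$, Eq. (1.4) converges to

$$
(zf_z)_z=\frac{R_0}{4z}f,\qquad R_0=z^2-4kz+\vartheta^2 .
$$

Here $\vartheta$ is the limit of $q$ for $A$, and of $ir$ for $B$. By (1.7) and (3.11), the numbers $x_\pm=k\pm\vartheta/2$ are the limits of $x'',x'$ for $A$, and of $\kappa_E\pm ir/2$ for $B$.

Let $z_b$ be the larger root of $R_0$. Normalize $\phi$ so that its Liouville–Green form tends, up to a constant phase, to

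$$
R_0^{-1/4}\exp\int_{z_b}^z\frac{\sqrt{R_0}}{2z}\,dz .
$$

In this normalization the current without the $G$ factors is $\frac12$.

By (3.12), the Liouville–Green form has relative error $O(1/|z|)$ on the ray. Continuous dependence on initial data gives a subsequence on which the normalized $\phi$ converges to a solution of the limiting equation. The same error bound identifies this limit as the solution recessive on the ray, and fixes its modulus. An elementary integration gives, as $z\to\infty$,

$$
\mathrm{Re}\int_{z_b}^z\frac{\sqrt{R_0}}{2z}\,dz=\tfrac12\mathrm{Re}\,z-k\ln|z|+\tfrac12\sum_\pm(x_\pm\ln x_\pm-x_\pm)+o(1).
$$

Up to a phase, the limit is therefore

$$
\prod_\pm\big(x_\pm^{x_\pm}e^{-x_\pm}\big)^{1/2}\;z^{-1/2}\,W_{-k,\vartheta/2}(e^{-i\pi}z),
$$

where $W_{-k,\vartheta/2}$ is Whittaker's function. For $z>0$, the functions $W_{-k,\vartheta/2}(e^{i\pi}z)$ and $W_{-k,\vartheta/2}(e^{-i\pi}z)$ are complex conjugates, and their Wronskian is $2\pi i/[\Gamma(\frac12+x_+)\Gamma(\frac12+x_-)]$ [15]. The limiting current is thus $\frac12G(x_+)G(x_-)$, as required.

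*(iii) $\nu$ bounded and $NL\to\infty$.* This occurs only for $A$. Now $q$ is comparable to $NL$, so $G(x'')\to1$. With $z=(t-t_*)[2N\xi(t_*)/L]^{1/2}$, the limiting equation is $f_{zz}=(z^2/4-x)f$, where $x=\lim x'$. The argument of case (ii) applies again, with

$$
\tfrac12\mathrm{Re}\int_{2\sqrt x}^z\sqrt{z^2-4x}\,dz=\tfrac14\mathrm{Re}\,z^2-x\ln|z|+\tfrac12(x\ln x-x)+o(1).
$$

The limit is $(x^xe^{-x})^{1/2}D_{-x-1/2}(-iz)$. This parabolic cylinder function satisfies $D(0)D'(0)=-\sqrt{\pi/2}\,/\Gamma(x+\frac12)$ [15]. The current is therefore $\frac12G(x)$.

This completes the proof of (3.7)–(3.9).

### E. The diabolo

Put

$$
y=x'+x''-(\ell'+\ell''+1),\qquad s=(-1)^{N+\ell'+\ell''}.
$$

Then $\kappa_E=\kappa-y/2$, and $dE/dy=\frac12\omega[1+O(1/N)]$ for bounded $y$.

On the window $|y|\le\frac12$ the ordering (1.6) persists, with $c/2$ in place of $c$. Indeed the coefficients of $R$ move by $O(1/N)$, the values $R(e_j)$ do not move, and $t_1,t_2$ cannot meet because $x'\ge\frac1{12}$. By (3.7), $A>0$ on the window. By (2.7), the eigenvalues in it are, with multiplicity, exactly the solutions of

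$$
F(y)\equiv sX=\cos\pi\delta . \tag{3.13}
$$

Equation (3.6) gives $F=\cos\pi y+O(1/N)$ on a complex disc containing the window, and Cauchy's inequality gives the same estimate for derivatives. So $F$ has a single critical point in the window, a maximum at $y_*=O(1/N)$, and

$$
F(y_*)-F(y)=[1+O(1/N)]\,[1-\cos\pi(y-y_*)] . \tag{3.14}
$$

It remains to find $F(y_*)-1$, which is exponentially small and may vanish. Equation (3.6) cannot resolve it, but the exact relations of Sec. II can. They place the number $s\alpha_1$, whose real part is $F$, on a circle. Let $1+\eta(y)$ be the largest real part on that circle, and consider $y=O(1/N)$.

If $\kappa<0$, the circle is given by (2.6). From (3.7) and (3.9),

$$
2\eta=[1+o(1)]\,e^{-2\Gamma_G}G(x')G(x'')\,|G(-\kappa+\tfrac{ir}2)|^2 . \tag{3.15}
$$

Here $\kappa_E$ has been replaced by $\kappa$. This is allowed because $|G|$ is uniformly continuous and bounded away from zero on $\mathrm{Re}\,z\ge-\frac14$.

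If $\kappa\ge0$, put $T=A/B$. Equations (2.8) and (2.9) give the circle

$$
|s\alpha_1+sTe^{i\pi p}|^2=1+2T\cosh\pi r+T^2 .
$$

By (3.3), (3.7) and (3.8),

$$
Te^{\pi r}=[1+o(1)]\,\frac{e^{-2\Gamma_G}G(x')G(x'')}{|G(\kappa+ir/2)|^2},
$$

which is exponentially small. Subtracting $(1+sT\cos\pi p)^2$ from the squared radius, we get

$$
[2+o(1)]\,\eta=2T(\cosh\pi r-s\cos\pi p)+T^2\sin^2\pi p .
$$

The last term is at most $T$ times the first, since $\sin^2\pi p\le2(1-s\cos\pi p)$. This bound holds however close the field is to a zero. Using $-se^{i\pi p}=e^{-2\pi i\kappa}$, we obtain

$$
2\eta=[1+o(1)]\,Te^{\pi r}\,\big|1+e^{-\pi r-2\pi i\kappa}\big|^2 .
$$

Euler's reflection formula gives

$$
|G(-\kappa+\tfrac{ir}2)|\;|G(\kappa+\tfrac{ir}2)|=\big|1+e^{-\pi r-2\pi i\kappa}\big| , \tag{3.16}
$$

so (3.15) holds in this case too.

The right side of (3.15) may be evaluated at $E_c$. To see this, note that

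$$
\frac{d\Gamma_G}{dy}=-\frac\omega{2N}\int_{t_2}^{t_3}\frac{dt}{\sqrt R}=O\big(1+|\ln(t_2-t_1)|+|\ln(t_4-t_3)|\big).
$$

The two root separations are at least constant multiples of $x'/N$ and $|\kappa_E|/N$. Hence $\Gamma_G$ changes by only $O(N^{-1}\ln N)$ over $y=O(1/N)$.

By (3.5), $s\alpha_1=e^{-i\pi y}+O(1/N)$, while the center of either circle is exponentially close to the origin. So $s\alpha_1$ passes through the rightmost point of its circle at some real $y_0=O(1/N)$. Therefore

$$
\eta(y_0)\le F(y_*)-1\le\eta(y_*).
$$

Thus $\eta_*\equiv F(y_*)-1$ is nonnegative and also obeys (3.15). By (3.14), Eq. (3.13) has exactly two solutions in the window,

$$
y_\pm=y_*\pm[1+o(1)]\sqrt{\delta^2+2\eta_*/\pi^2}.
$$

The corresponding energies lie within $[\frac16+o(1)]\,\omega$ of $E_c$.

At $E_c$ we have $x'=\ell'+\frac12-\frac\delta2$ and $x''=\ell''+\frac12+\frac\delta2$. If $\delta\to0$, then $G(x')G(x'')=[1+o(1)]g_{\ell'}g_{\ell''}$. If $\delta$ stays away from zero, both $\eta_*$ and $\Delta^2/\omega^2$ are negligible beside $\delta^2$. Multiplying $y_+-y_-$ by $dE/dy$ proves (1.9) and (1.10).

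### F. Special cases and scope

For $r=0$ and $\kappa\ge0$, Eqs. (1.10) and (3.16) give

$$
\Delta=\frac{2\omega}\pi\,(g_{\ell'}g_{\ell''})^{1/2}e^{-\Gamma_G}\,\frac{|\cos\pi\kappa|}{G(\kappa)} .
$$

For large $\kappa$ this has the form (1.2). The phase $\pi\kappa$ is the value of $\Lambda_c$ that Garg found for small bias, and we now see that it holds at any bias. Near the last few diabolical points the additional factor $1/G(\kappa)$ is needed even at leading order; it equals $1/\sqrt2$ at $\kappa=0$. For $\kappa<0$ the factor $G(-\kappa)$ in (1.10) has no zeros, and it tends to 1 as $\kappa\to-\infty$. One formula thus covers the oscillatory regime, the monotonic regime and the crossover between them.

As a check, take $\mathbf h=0$ and $\ell'=\ell''=0$. Then $\omega\sim N\sqrt\lambda$, $t_2-t_1\sim2\sqrt\lambda/N$, and

$$
\Gamma_G=\frac N2\ln\frac{1+\sqrt\lambda}{1-\sqrt\lambda}-\frac12\ln\frac{8eN\sqrt\lambda}{1-\lambda}+o(1).
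$$

Equation (1.10) becomes

$$
\Delta\sim\frac{16\,\lambda^{3/4}J^{3/2}}{\sqrt{\pi(1-\lambda)}}\Big(\frac{1-\sqrt\lambda}{1+\sqrt\lambda}\Big)^{J+1/2}|\cos\pi J| ,
$$

which is the known zero-field splitting [16].

Doublets attached to the two classical maxima are covered by the duality $\mathcal H\to-\mathcal H$, $\lambda\to1-\lambda$, $p\leftrightarrow q$ [3]. Levels that approach the barrier top as $J\to\infty$ obey the exact identity (1.5), but (1.9) is not claimed for them. Both results concern the quadratic anisotropy (1.1). The fourth-order terms needed to fit real Fe₈ destroy the tridiagonal form used in Sec. II A, and are not treated here.
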